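\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hs}{H_{\mathrm{sph}}}
\newcommand{\calP}{\mathcal P}

\title{Non-Hirsch spheres of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct simplicial $4$-spheres with $n$ vertices whose adjacency graphs have diameter at least $(7/6-o(1))n$. The lowest dimension in which a sphere was known to violate the Hirsch bound was eight, by a result of Criado and Santos. As a consequence, the bound fails for spheres of every dimension from four on. It holds up to dimension two, so only the case of $3$-spheres is left open.

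The proof uses no computation. Our spheres have very many vertices, and we do not claim that they are polytopal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Hirsch conjecture predicted that the graph of a $d$-polytope with $n$ facets has diameter at most $n-d$. It holds for $d\le 3$~\cite{Klee}, and Santos disproved it with $d=43$~\cite{San12}. Later counterexamples have $d=20$~\cite{MSW} and $d=19$~\cite{Hopper}. The dimension in which the bound first fails is not known.

The same question makes sense for simplicial spheres, which include the boundaries of the polars of simple polytopes. Let $\Hs(n,d)$ be the largest diameter of the adjacency graph of a simplicial $(d-1)$-sphere with $n$ vertices, and call a sphere \emph{non-Hirsch} if its diameter is larger than $n-d$. Mani and Walkup~\cite{MW} found a non-Hirsch $11$-sphere with $24$ vertices. Criado and Santos~\cite{CS} found non-Hirsch $8$-spheres with $18$ vertices, so that $\Hs(18,9)>9$. To our knowledge, no example of lower dimension has been found since.

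Recent work has gone in other directions. Chen and Wiebe~\cite{CW} showed that none of the topological prismatoids of~\cite{CS} is realizable. Davies et al.~\cite{Drums} found $5$-prismatoids of linear width. A disproof of the polynomial Hirsch conjecture has been reported by OpenAI; we know it only through the account in~\cite[Section~1]{CW}. In each fixed dimension the diameter is at most linear in $n$~\cite{Larman,BM}, so superpolynomial growth is a phenomenon of unbounded dimension.

Our main result lowers the dimension of non-Hirsch spheres from eight to four.

\begin{theorem}
\label{thm:main}
There are non-Hirsch $4$-spheres. More precisely,
\[
\liminf_{n\to\infty}\frac{\Hs(n,5)}{n}\ \ge\ \frac76 .
\]
\end{theorem}

Every $2$-sphere is polytopal and hence satisfies the Hirsch bound. Thus the theorem is at most one dimension away from optimal, and it settles all higher dimensions:

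\begin{corollary}
\label{coro:main}
For every fixed $d\ge5$ we have $\Hs(n,d)\ge (7/6-o(1))\,n$. In particular, there are non-Hirsch spheres in every dimension greater than three.
\end{corollary}

We do not decide the case of $3$-spheres, and we do not improve on the number $18$ of vertices.

\bigskip

The known low-dimensional counterexamples come from an obstruction in dimension at most five, followed by a $d$-step construction that raises the dimension once for each surplus vertex. We avoid that second step. Instead we use almost every vertex twice, in two different roles.

The starting point is the join of a long polygon and a long $2$-sphere in the shape of a tube. To advance one step in the adjacency graph one must pass either two vertices of the polygon, one on each of its sides, or on average $3/2$ vertices of the tube. A vertex that serves first in the tube and later in the polygon is therefore worth $2/3+1/2=7/6$ steps.

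The difficulty is to make the vertices change roles without creating a shortcut. We cut the join into diagonal bands, the \emph{ladders}, and close both ends of each ladder with a sphere that we call an \emph{engine} (Section~\ref{sec:blocks}). This gives a sequence of spheres, which we glue along the vertices they share by means of a general gluing theorem (Section~\ref{sec:gluing}). The theorem applies as long as no edge, apart from those of certain fixed paths, is used twice. In Section~\ref{sec:results} we arrange this with only a small fraction of the vertices devoted to the engines.

Three ingredients are borrowed. The tube is the boundary of a stacked polytope, a classical example of large diameter. Grading pairs of vertices by the sum of their positions is the idea behind the long connected layer families of Eisenbrand, H\"ahnle, Razborov and Rothvo\ss~\cite{EHRR}; see also~\cite[Section~3]{San13}. Finally, the orientation of $K_{4,4}$ that governs the engine is one of the two minimal incidence patterns of Matschke, Santos and Weibel~\cite{MSW}, namely the one that appears in the examples of~\cite{CS}.

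\section{Preliminaries}
\label{sec:prelim}

\subsection{Balls, spheres and height functions}

All complexes are finite and simplicial, and all balls, spheres and manifolds are PL. We write $A*B$ for the join, and identify a simplex with its vertex set. A subcomplex is \emph{induced} if it contains every face spanned by its vertices. The \emph{adjacency graph} of a sphere has the facets as nodes, two of them being adjacent if they share a ridge.

We use the following standard facts; see~\cite[Chapters 2, 3 and 6]{RS}.
\begin{enumerate}
\item[(F1)] The join of a ball with a ball or a sphere is a ball. Removing the interior of a $4$-ball from a $4$-sphere leaves a ball.
\item[(F2)] If two $4$-balls intersect in a $3$-ball contained in both boundaries, their union is a ball. If they intersect in their common boundary, their union is a sphere.
\item[(F3)] (Handle cancellation.) Remove the interiors of $2k$ disjoint $4$-balls from a $4$-sphere, and identify their boundaries in pairs so as to get an orientable manifold. Let $\lambda_1,\dots,\lambda_k$ be disjoint PL circles in it, where $\lambda_i$ crosses the $i$-th identified $3$-sphere once, transversally, and misses the others. Replacing a regular neighborhood $S^1\times D^3$ of each $\lambda_i$ by $D^2\times S^2$ gives a $4$-sphere.
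\end{enumerate}

\begin{definition}
A \emph{height function} on a sphere is a real function $h$ on its facets such that $|h(F)-h(G)|\le1$ whenever $F$ and $G$ are adjacent.
\end{definition}

The diameter is at least $\max h-\min h$. To \emph{truncate} $h$ to an interval is to replace each value by the nearest point of the interval. The result is again a height function.

To \emph{cone} a full-dimensional ball $B$ in a sphere is to replace it by $\omega*\partial B$, where $\omega$ is a new vertex. This yields a sphere and creates no edge between old vertices. We only cone balls on which the height is constant, and we give that height to the new facets.

\subsection{The Hirsch bound in fixed dimension}

Table~\ref{tab:known} compares our result with the previous examples of low dimension. Corollary~\ref{coro:main} follows from Theorem~\ref{thm:main} and the second of the following well-known inequalities.

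\begin{table}[ht]
\begin{center}
\begin{tabular}{l|c|c|c|c}
 & $d$ & $n$ & diameter, at least & polytopal\\ \hline\hline
Santos~\cite{San12} & 43 & 86 & 44 & yes\\
Matschke--Santos--Weibel~\cite{MSW} & 20 & 40 & 21 & yes\\
Swirszcz et al.~\cite{Hopper} & 19 & 38 & 20 & yes\\ \hline
Mani--Walkup~\cite{MW} & 12 & 24 & 13 & no\\
Criado--Santos~\cite{CS} & 9 & 18 & 10 & \\
This paper & 5 & large & $(7/6-o(1))n$ & \\
\end{tabular}
\end{center}
\caption{Non-Hirsch $(d-1)$-spheres with $n$ vertices}
\label{tab:known}
\end{table}

\begin{proposition}
\label{prop:monotone}
$\Hs(n+1,d)\ge \Hs(n,d)$ and $\Hs(n+1,d+1)\ge \Hs(n,d)$.
\end{proposition}

\begin{proof}
For the first, take the distance to a facet as the height function and cone any facet. For the second, take a one-point suspension; see~\cite[Section~2.2]{CS}.
\end{proof}

\section{Ports and the gluing theorem}
\label{sec:gluing}

\subsection{Parts and ports}

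Throughout the paper we work with a family of vertex-disjoint paths, each with at least one edge, that we call \emph{parts}. Vertices that belong to no part are \emph{auxiliary}. An edge is a \emph{cross edge} if neither of its ends is auxiliary and it is not an edge of a part. In the application there is a fixed number of parts and their length tends to infinity. So we may spend auxiliary vertices freely, provided that their number does not depend on that length.

A \emph{long simplex} is a $4$-ball $Q*\sigma$, where $Q$ is a path with at least one edge and $\sigma$ is a triangle. A single facet is a long simplex, and so is any run of consecutive facets of a long simplex. Coning $Q*\sigma$ with apex $\omega$ replaces it by five long simplices. Three of them are $Q*(\omega*e)$, for the edges $e$ of $\sigma$. The other two are the facets $\omega*\sigma*q$, for the ends $q$ of $Q$. \emph{These two facets are adjacent}, whatever the length of $Q$.

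\begin{definition}
Let $\Sigma$ be a $4$-sphere with a height function and let $\calP$ be a set of parts. A \emph{port of size at most $N$} for $\calP$ is a set $\Omega$ of facets of $\Sigma$ such that:
\begin{enumerate}
\item all facets in $\Omega$ have the same height;
\item $\Omega$ is connected in the adjacency graph;
\item $\Omega$ can be partitioned into at most $N$ long simplices, among which there is one of the form $P*\sigma$ for each $P\in\calP$.
\end{enumerate}
\end{definition}

\subsection{The gluing theorem}

\begin{theorem}
\label{thm:gluing}
For every $N$ there is a number $c(N)$ with the following property. Let $\Sigma$ and $\Sigma'$ be $4$-spheres with height functions, and suppose that $\Sigma\cap\Sigma'$ is the union of a non-empty set $\calP$ of parts. Let $\Omega\subset\Sigma$ and $\Omega'\subset\Sigma'$ be ports for $\calP$, of size at most $N$ and of the same height. Then there is a $4$-sphere $\Sigma''$ with a height function such that:
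\begin{enumerate}
\item $\Sigma''$ contains all facets of $\Sigma$ and $\Sigma'$ outside the two ports, with their heights;
\item at most $c(N)$ vertices of $\Sigma''$ are not in $\Sigma\cup\Sigma'$;
\item every edge of $\Sigma''$ between vertices of $\Sigma\cup\Sigma'$ is an edge of $\Sigma$ or $\Sigma'$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof \emph{bounded} means bounded in terms of $N$. All new facets receive the height of the ports. The first two steps are carried out in both spheres, and we describe them for $\Sigma$.

\emph{Step 1: a private ball for each part.} Let $P\in\calP$, and let $P*\sigma$ be its long simplex in $\Omega$. Cone it, and choose one of the three resulting long simplices of the form $P*\tilde\sigma$. Repeat this six times in all, each time discarding an oldest vertex of the triangle. We end with a long simplex $B_P=P*\sigma_P$. The vertices of $\sigma_P$ are new, and their only neighbors are vertices of $P$ and the vertices just created for $P$. The balls $B_P$ are pairwise disjoint.

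The facets of the port that lie outside all the $B_P$ still form a connected set. Indeed, every triangle of $\partial B_P$ contains a vertex of $\sigma_P$, so its star lies in the port and contains no facet of another of these balls. Hence a path through $B_P$ can be rerouted around it. This connected set is partitioned into a bounded number of long simplices.

\emph{Step 2: a bounded set of facets that reaches all the balls.} Let $\rho_P$ be the ridge of $\partial B_P$ formed by $\sigma_P$ and the first vertex of $P$. Mark the facet outside $B_P$ that contains $\rho_P$. For every two of the remaining long simplices that contain adjacent facets, mark one such pair of facets. Now, in each of these long simplices, cone every maximal run of unmarked facets. Each run is replaced by a cone in which the two end facets are adjacent. The marked facets and these end facets form a connected set $\Omega_0$ of bounded cardinality, which contains a facet incident to each $\rho_P$. Define $B'_P=P*\sigma'_P$ and $\Omega'_0$ in $\Sigma'$ likewise.

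\emph{Step 3: identification.} Remove the interiors of all the $B_P$ and $B_P'$, and identify each $\sigma_P$ with $\sigma'_P$. The two complexes now intersect exactly in the spheres $\partial B_P$. Indeed, a common face that contains a vertex of $\sigma_P$ is a face of $B_P$, by Step 1, and any other common face lies in $\Sigma\cap\Sigma'$. Their union $W$ is therefore a simplicial $4$-manifold. Swapping two vertices of $\sigma_P$ reverses the orientation of $\partial B_P$, so we can choose the identifications to make $W$ orientable. Fix $P_1\in\calP$. Gluing only along $\partial B_{P_1}$ gives a sphere, so $W$ is a manifold as in (F3), with one identified $3$-sphere $\partial B_P$ for each $P\ne P_1$.

\emph{Step 4: surgery.} Let $U$ be the union of the following open faces: the facets in $\Omega_0\cup\Omega'_0$, the ridges shared by two facets of $\Omega_0$ or by two facets of $\Omega_0'$, and the ridges $\rho_P$. This is an open subset of $W$. For each $P\ne P_1$ choose a PL circle in $U$ that runs through $\Omega_0$ from $\rho_{P_1}$ to $\rho_P$ and returns through $\Omega_0'$. By general position we may take these circles embedded and disjoint. Subdivide the faces in $U$, leaving all other faces intact, so that the circles have disjoint regular neighborhoods that are subcomplexes contained in $U$. Replace each neighborhood by a triangulated $D^2\times S^2$ with the same boundary, in which that boundary is an induced subcomplex. By (F3) the result $\Sigma''$ is a sphere.

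Step 4 depends only on the complex generated by $\Omega_0\cup\Omega'_0$, with its distinguished facets and ridges. There is a bounded number of possibilities for this, so the number of new vertices is bounded. No step alters a facet outside the ports or creates an edge between old vertices. A new facet is adjacent to a facet outside the ports only through a ridge that used to belong to a facet of a port. Hence the heights form a height function.
\end{proof}

\section{The building blocks}
\label{sec:blocks}

\subsection{The engine}

The engine is a sphere that takes a long time to cross, although each of its vertices is a neighbor of both poles $\beta$ and $\tau$ or is one of them.

\begin{lemma}
\label{lemma:engine}
Let $a_0,\dots,a_3,b_0,\dots,b_3$ be eight disjoint paths, called \emph{lines}, each with vertices numbered $0,\dots,L$, where $L\ge1$. There is a $4$-sphere with a height function that contains the lines and $26$ further vertices, two of them called $\beta$ and $\tau$, and has the following properties.
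\begin{enumerate}
\item An edge between vertices of lines is either an edge of a line or joins an $a$-line to a $b$-line.
\item There is a triangle $\Delta$ whose link is the cycle formed by $b_0$ and $b_1$, with $\beta$ joined to their first vertices and $\tau$ to their last vertices. The join of $\Delta$ with the edge $\{t,t+1\}$ of $b_0$ or $b_1$ has height $t$.
\item The facets containing $\beta$ have height $0$ and those containing $\tau$ have height $L-1$. Each of these two sets, after removing its two facets that contain $\Delta$, is a port for the eight lines, of size bounded independently of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Indices are taken modulo $4$. Let $\Gamma$ be the $3$-sphere obtained as the join of the two octagons
\[
(a_0,\alpha_0,a_1,\alpha_1,a_2,\alpha_2,a_3,\alpha_3)
\quad\text{and}\quad
(b_0,\gamma_0,b_1,\gamma_1,b_2,\gamma_2,b_3,\gamma_3),
\]
where for the moment each line stands for a single vertex. Every tetrahedron of $\Gamma$ contains one $a$-line and one $b$-line. To each line $\ell$ we assign three vertices $c^-,c^+,c$ and two \emph{guard} lines, as follows:
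\[
\begin{array}{c|ccc|c}
\ell & c^- & c^+ & c & \text{guards}\\ \hline
a_i & \alpha_{i-1} & \alpha_i & \gamma_i & b_i,\ b_{i+1}\\
b_j & \gamma_{j-1} & \gamma_j & \alpha_{j+1} & a_{j+1},\ a_{j+2}
\end{array}
\]
The triangles $\ell c^-c$ and $\ell c^+c$ are the two \emph{stores} of $\ell$. The link of each store consists of the two guards of $\ell$. Observe that $b_j$ guards $a_i$ if $i-j\in\{0,3\}$, while $a_i$ guards $b_j$ if $i-j\in\{1,2\}$. So no two lines guard each other, and no tetrahedron contains two stores.

\emph{Slices.} Choose a \emph{current} vertex on each line, and put it at the place of that line in $\Gamma$. Let $\ell$ have vertices $v_0,\dots,v_L$, with $v_t$ current. Subdivide its stores $v_tc^-c$ and $v_tc^+c$ stellarly, with new vertices $w^-$ and $w^+$. Then subdivide the edges $w^-v_t$ and $v_tw^+$ so that they become the paths $w^-,v_0,\dots,v_t$ and $v_t,\dots,v_L,w^+$. Doing this for all lines gives a $3$-sphere, which we call a \emph{slice}.

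\emph{Moves.} Suppose that $t<L$, and let $g,g'$ be the current vertices of the guards of $\ell$. Let $D$ be the part of the link of $v_t$ that comes from the tetrahedra of $\Gamma$ containing no store of $\ell$. In $\Gamma$ this is the join of $\{c^-,c^+\}$ with the opposite octagon minus $c$. In the slice, some of its triangles are subdivided in their interiors. So $D$ is a disc, bounded by the two paths $\pi^\pm=(g,c^\pm,g')$. The boundary of the $4$-ball $v_tv_{t+1}*D$ is the union of the two $3$-balls
\[
U^+=(v_t*D)\cup(v_tv_{t+1}*\pi^+),\qquad U^-=(v_{t+1}*D)\cup(v_tv_{t+1}*\pi^-).
\]
The slice contains $U^+$. Replacing $U^+$ by $U^-$ gives the slice in which $v_{t+1}$ is current and the other seven current vertices are the same. We call this a \emph{move} of $\ell$.

Start with the cone with apex $\beta$ over the slice in which all current vertices are numbered $0$. Perform $L$ \emph{rounds}, numbered $0,\dots,L-1$. In each round move every line once, in any order, attaching the ball $v_tv_{t+1}*D$ at each move.

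We claim that this ball meets the complex built so far exactly in $U^+$. Any other face of it contains $v_{t+1}$ and a vertex of $D$ outside $\pi^+$. Up to this moment $v_{t+1}$ has stayed inside the store $\ell c^+c$. So its only neighbors have been $\beta$, $c^+$, $c$, $w^+$, its neighbors on $\ell$, and vertices of the two guard lines. Of these, $D$ contains only $c^+$, $g$ and $g'$, because $\ell$ does not guard its own guards. This proves the claim. By (F2) we have a ball at every stage, and its boundary is the current slice. The cone with apex $\tau$ over the last slice completes it to a sphere.

\emph{Heights.} Give height $t$ to the facets attached in round $t$, height $0$ to the first cone, and height $L-1$ to the last cone. Every tetrahedron of a slice lies in $v_t*D$ for some line. If it comes from a tetrahedron of $\Gamma$ that contains a store, this holds for the guard it contains; otherwise it holds for both of its lines. So every tetrahedron present at the start of a round is removed during that round. Adjacent facets therefore have heights differing by at most one.

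Property (1) is clear from the construction. For (2), let $\Delta$ be the triangle $w^+c^+c$ of the line $a_0$. It belongs to every slice, and its link there consists of the current vertices of $b_0$ and $b_1$. For (3), removing the two tetrahedra that contain $\Delta$ from a slice leaves a ball, hence a connected set. In the first slice, the tetrahedra that contain an edge of $\ell$ form the joins of the whole of $\ell$ with the four edges $c^+g$, $c^+g'$, $cg$, $cg'$. The number of tetrahedra that contain no edge of a line does not depend on $L$. The last slice is similar.
\end{proof}

\subsection{The ladder}

Fix positive integers $K$, $J$ and $M$ such that
\[
I:=2(J-1)-7K>0 .
\]

\emph{The tube.} Take vertices $u_0,\dots,u_{3MJ+2}$ and the triangles
\[
s_i=u_iu_{i+1}u_{i+3},\qquad t_i=u_iu_{i+2}u_{i+3}\qquad(0\le i<3MJ).
\]
For $0\le\eta\le J$ let $\Delta_\eta=u_{3M\eta}u_{3M\eta+1}u_{3M\eta+2}$. For $\eta<J$, the triangles with $3M\eta\le i<3M(\eta+1)$ form an annulus $Y_\eta$, bounded by $\partial\Delta_\eta$ and $\partial\Delta_{\eta+1}$. For $k=0,1,2$, the vertices with index congruent to $k$ modulo $3$ form a path, the $k$-th \emph{strand}. We say that $u_{3(M\eta+\rho)+k}$ is in \emph{row} $\rho$ of $Y_\eta$, for $0\le\rho\le M$.

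Give $s_i$ the \emph{level} $2i/3$ and $t_i$ the level $(2i+1)/3$, truncated to $[1,2MJ-1]$. Give level $1$ to $\Delta_0$ and level $2MJ-1$ to $\Delta_J$. The neighbors of $t_i$ in the tube are $s_{i-1}$, $s_i$ and $s_{i+2}$, so levels of adjacent triangles differ by at most one. The three triangles adjacent to $\Delta_0$ have the same level as $\Delta_0$, and likewise for $\Delta_J$.

\emph{The polygons.} Take two paths, the \emph{rails}, with vertices $x_p$ and $x'_p$ for $-2(J-1)M\le p\le 7KM$. The edges $x_px_{p+1}$ and $x'_px'_{p+1}$ have level $p$. \emph{Slot} $\xi$ consists of the subpaths of the two rails from $p=\xi M$ to $p=(\xi+1)M$. We allow the first edge of a slot to be subdivided into a path. All edges of that path then inherit its level, and are included wherever that edge is.

For $0\le\eta<J$ put $p_\eta=-2\eta M$ and $q_\eta=(7K-2\eta)M$. With new vertices $\beta_\eta$ and $\tau_\eta$, define the cycle
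\[
C_\eta=(\beta_\eta,\ x_{p_\eta},\dots,x_{q_\eta},\ \tau_\eta,\ x'_{q_\eta},\dots,x'_{p_\eta}).
\]
Thus
\begin{equation}
\label{eq:band}
\text{slot $\xi$ lies in $C_\eta$}\iff 0\le\xi+2\eta<7K .
\end{equation}
We pass from $C_\eta$ to $C_{\eta+1}$ across two discs,
\begin{align*}
F_\eta&=\beta_\eta*(x_{p_\eta},\dots,x_{p_{\eta+1}},\ \beta_{\eta+1},\ x'_{p_{\eta+1}},\dots,x'_{p_\eta}),\\
R_\eta&=\tau_{\eta+1}*(x_{q_{\eta+1}},\dots,x_{q_\eta},\ \tau_\eta,\ x'_{q_\eta},\dots,x'_{q_{\eta+1}}),
\end{align*}
each of which is a cone over a path.

\begin{definition}
The \emph{ladder} is the complex
\[
\Lambda=(\Delta_0*C_0)\ \cup\ \bigcup_{\eta=0}^{J-1}(Y_\eta*C_\eta)\ \cup\ \bigcup_{\eta=0}^{J-2}\bigl(\partial\Delta_{\eta+1}*(F_\eta\cup R_\eta)\bigr)\ \cup\ (\Delta_J*C_{J-1}).
\]
Its \emph{ends} are the balls $\Delta_0*C_0$ and $\Delta_J*C_{J-1}$.
\end{definition}

A facet of $\Lambda$ is \emph{low} if it contains some $\beta_\eta$, and \emph{high} if it contains some $\tau_\eta$. Any other facet is the join of a rail edge and a triangle, and we call it \emph{ordinary}. Give height $4M$ to the low facets and height $(7K-2)M$ to the high ones. To an ordinary facet give the sum of the levels of its rail edge and its triangle, truncated to $[4M,(7K-2)M]$.

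\begin{lemma}
\label{lemma:ladder}
The ladder is a $4$-sphere and these heights form a height function. Its ends are disjoint induced subcomplexes. A facet outside an end that is adjacent to a facet of that end has the same height as that facet.
\end{lemma}

\begin{proof}
We build $\Lambda$ starting from the ball $\Delta_0*C_0$. At each stage we have a ball with boundary $D*C$, where $D$ is a cycle on the tube and $C$ is a cycle of rail vertices, $\beta$'s and $\tau$'s. We attach in turn $s_0*C$, $t_0*C$, $s_1*C$, $t_1*C$, and so on. When $Y_\eta$ is complete and $\eta<J-1$, we attach $D*F_\eta$ and $D*R_\eta$ before continuing. Each disc $s_i$, $t_i$, $F_\eta$, $R_\eta$ meets what was used before on its side of the join exactly in a path. That path lies in the boundary of the disc and in the current cycle. So each step attaches a $4$-ball along the join of a path and a cycle, which is a $3$-ball. The last ball $\Delta_J*C_{J-1}$ is attached along its whole boundary. By (F2), $\Lambda$ is a sphere.

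No edge of $\Lambda$ is a chord of $C_\eta$, since the discs $F$ and $R$ join $\beta_\eta$ and $\tau_\eta$ to no further vertex of $C_\eta$. Hence the ends are induced. They are disjoint because $I>0$.

Two adjacent ordinary facets either have the same rail edge and adjacent triangles, or the same triangle and consecutive rail edges. So their heights differ by at most one. No low facet is adjacent to a high one. Now consider an ordinary facet with rail edge in slot $\xi$ and triangle in $Y_\eta$, counting $\Delta_0$ with $Y_0$ and $\Delta_J$ with $Y_{J-1}$. Its sum of levels lies between $(\xi+2\eta)M$ and $(\xi+2\eta+3)M$. If it is adjacent to a low facet, then its rail edge is a first rail edge of $C_\eta$ or lies in $F_{\eta-1}$. In both cases $\xi+2\eta\le1$, so its height is $4M$. If it is adjacent to a high facet, then its rail edge is a last rail edge of $C_\eta$ or lies in $R_\eta$. In both cases $\xi+2\eta\ge7K-2$, so its height is $(7K-2)M$.

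The last assertion follows from the choice of levels near $\Delta_0$ and $\Delta_J$.
\end{proof}

\subsection{Phases}
\label{ssec:phases}

From now on parts come in two lengths. \emph{Short} parts have $m$ vertices, where $2\le m<M$, and \emph{long} parts have $7KM-1$ vertices. We place distinct parts in a ladder and in two engines with $L=7KM$, as follows.
\begin{itemize}
\item In each $Y_\eta$ we place one short part on each strand, avoiding rows $0$ and $M$.
\item In each slot $\xi$ with $-I\le\xi<0$ we place one short part on each rail, avoiding the end vertices of the slot.
\item Each of the sixteen lines of the engines is a long part with an auxiliary vertex added at each end. The lines $b_0,b_1$ of the first engine are the two rails of $C_0$, and those of the second engine are the two rails of $C_{J-1}$, numbered by increasing $p$.
\item Any number of further long parts, called \emph{idle}, are placed in one slot $\xi^*$ with $-I\le\xi^*<0$. For this we subdivide the first edge of that slot on one rail into a path that runs through the idle parts, with an auxiliary vertex before and after each of them.
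\end{itemize}
All other vertices are auxiliary.

\begin{proposition}
\label{prop:phase}
For any such placement there is a $4$-sphere with a height function, which we call a \emph{phase}, with the following properties.
\begin{enumerate}
\item It has two ports for the set of all its parts, a \emph{lower} one and an \emph{upper} one, and their heights differ by $(7K-6)M$.
\item The size of the ports and the number of auxiliary vertices are bounded in terms of $K$, $J$, $M-m$ and the number of idle parts.
\item Every cross edge is of one of three types:
\begin{enumerate}
\item it joins a part in $Y_\eta$ to a part that has a vertex in $C_\eta$;
\item it joins, within some $Y_\eta$, row $\rho$ of strand $k$ to row $\rho'$ of strand $k'$, where $k<k'$ and $\rho-\rho'\in\{0,1\}$;
\item it joins an $a$-line to a $b$-line of the same engine.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
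In each $Y_\eta$, the triangles with vertices on two given strands form a disc $Z$. Its boundary consists of the two paths that these strands have in $Y_\eta$, an edge of $\Delta_\eta$, and an edge of $\Delta_{\eta+1}$. For each of these $3J$ discs, cone the two balls $Z*\beta_\eta x_{p_\eta}$ and $Z*\tau_\eta x_{q_\eta}$. The first consists of low facets and the second of high ones. The conclusions of Lemma~\ref{lemma:ladder} remain true.

Identify the ball $\Delta*\operatorname{link}(\Delta)$ of the first engine with the end $\Delta_0*C_0$, and that of the second engine with $\Delta_J*C_{J-1}$. In both cases $\beta$ and $\tau$ go to the corresponding $\beta_\eta$ and $\tau_\eta$. Take the union and remove the interiors of these two balls. Since the ends are induced in the ladder, each engine meets the ladder exactly in the corresponding end. So the result is a sphere, by (F1) and (F2).

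Add $1$ to the heights in the first engine, add $2M-1$ to those in the second, and truncate both to $[4M,(7K-2)M]$. By Lemma~\ref{lemma:engine}(2,3), the ladder and the engines now assign the same heights to the facets of the ends. By the last assertion of Lemma~\ref{lemma:ladder}, we obtain a height function on the glued sphere.

The lower port consists of the following facets, all of height $4M$:
\begin{itemize}
\item those of $\partial Z*(\omega\,\beta_\eta\, x_{p_\eta})$, for each disc $Z$, where $\omega$ is the apex used to cone $Z*\beta_\eta x_{p_\eta}$;
\item those of $\partial\Delta_{\eta+1}*F_\eta$, for $0\le\eta\le J-2$;
\item the remaining facets of each engine that contain its vertex $\beta$.
\end{itemize}
Each of these pieces is connected and splits into a few long simplices. A piece of the first kind contains, for each of the two end edges $e$ of $Z$, a facet incident to the ridge $e*\beta_\eta x_{p_\eta}$. The other facet incident to that ridge belongs to the piece of the second or third kind located at that end of $Y_\eta$. So the union is connected.

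Every part in $Y_\eta$ is a subpath of some $\partial Z$. Every slot $\xi<0$ lies in the base of one of the cones $F_\eta$. The lines are covered by Lemma~\ref{lemma:engine}(3). After cutting the long simplices at the ends of the parts, each part $P$ thus has one of the form $P*\sigma$. The upper port is defined in the same way from $\tau_\eta x_{q_\eta}$, the discs $R_\eta$ and the vertices $\tau$. Here we use that every slot $\xi\ge-I$ lies in the base of some $R_\eta$. This proves (1), and (2) is clear from the construction.

For (3), recall that the triangles $\Delta_\eta$ consist of auxiliary vertices, and that parts on a rail are separated by auxiliary vertices. An edge $u_iu_j$ has $|i-j|\le3$, which gives the condition in (b). The cross edges of the engines are described by Lemma~\ref{lemma:engine}(1).
\end{proof}

\section{Results. Non-Hirsch $4$-spheres}
\label{sec:results}

\begin{theorem}
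\label{thm:precise}
For every integer $r\ge2$ there is a constant $c_r$ such that, for every integer $M\ge4r^3+2$, there is a $4$-sphere with at most $r^3(6r+196)M+c_r$ vertices and diameter at least $r^3(7r-6)M$.
\end{theorem}

\begin{proof}
Put
\[
K=r,\qquad T=r^2,\qquad S=r^3,\qquad J=12KT,\qquad m=M-4S,
\]
and observe that $I=2(J-1)-7K\ge11KT$. We build phases $\Sigma_0,\dots,\Sigma_{S-1}$ as in Proposition~\ref{prop:phase}, each with its own auxiliary vertices.

\emph{Placing the short parts.} Take triples of short parts $\mathcal Y_y$, for $0\le y<2K(S-1)+J$. Take pairs of further short parts $\mathcal X_z$, for $-I\le z<0$. For each $s=0,\dots,S-2$, regroup the $6K$ parts of the triples
\[
\mathcal Y_y,\quad 2Ks\le y<2K(s+1),
\qquad\text{into pairs}\qquad
\mathcal X_z,\quad 3Ks\le z<3K(s+1),
\]
in any way. In phase $s$, place $\mathcal Y_{\eta+2Ks}$ in $Y_\eta$ and place $\mathcal X_{\xi+3Ks}$ in slot $\xi$. The three parts of a triple always go to the same strands, in the same direction. In phase $s$, the $\nu$-th vertex of the part on strand $k$ is put in row $\nu+2ks$. This row is between $1$ and $M-1$.

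A part that is regrouped at stage $s$ is in the tube for the last time in phase $s$, and is on a rail from phase $s+1$ on, until it leaves for good. So the phases that contain a given short part are consecutive.

\emph{Placing the long parts.} Divide the phases into $S/T$ \emph{epochs} of $T$ consecutive phases. Each epoch has its own $16r$ long parts, in groups $\mathcal A_0,\dots,\mathcal A_{r-1}$ and $\mathcal B_0,\dots,\mathcal B_{r-1}$ of eight. Number the phases of the epoch by $\theta=ri+j$, with $0\le i,j<r$. In phase $\theta$ the group $\mathcal A_i$ supplies the $a$-lines of the two engines and $\mathcal B_j$ supplies the $b$-lines. All other long parts of the epoch are idle, in the slot
\[
\xi^*=-8KT-3K\theta\ \ge\ -I .
\]

\emph{Claim: no cross edge belongs to two phases.} We go through the types in Proposition~\ref{prop:phase}(3).

Edges of type (c) are the only ones between two long parts. They occur once, because $\mathcal A_i$ and $\mathcal B_j$ supply the engines together in only one phase.

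Edges of type (b) join two parts of the same triple. Such parts leave the tube at the same time, so they are never joined by an edge of type (a). If an edge of type (b) in phase $s$ joins the $\nu$-th vertex on strand $k$ to the $\nu'$-th vertex on strand $k'>k$, then
\[
\nu-\nu'-2(k'-k)s\in\{0,1\}.
\]
This determines $s$.

Consider an edge of type (a) between two short parts. The one on the rail is the one that leaves the tube first, or was never in it, so the two roles are determined by the parts. If they belong to $\mathcal X_z$ and $\mathcal Y_y$ and the edge occurs in phase $s$, then \eqref{eq:band} gives
\[
7Ks\le z+2y<7K(s+1),
\]
which again determines $s$.

Finally, consider an edge of type (a) between a long part $P$ and a part in $Y_\eta$, in phase $\theta$ of the epoch of $P$. The number $y^*=\eta+2K\theta$ is the index of the triple of the short part, up to a shift that depends only on the epoch. There are three cases:
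\[
\begin{array}{ll}
P\text{ is a line in }C_0: & 0\le y^*-2K\theta<\tfrac72K,\\[3pt]
P\text{ is idle}: & \tfrac72K\theta\le y^*-4KT<\tfrac72K(\theta+1),\\[3pt]
P\text{ is a line in }C_{J-1}: & 0\le (J-1)-(y^*-2K\theta)<\tfrac72K.
\end{array}
\]
The middle line is \eqref{eq:band} for $\xi=\xi^*$. In the three cases $y^*$ lies in $[0,4KT)$, $[4KT,8KT)$ and $[8KT,\infty)$, respectively. So $y^*$ determines the case. In the second case it determines $\theta$. In the other two it also does, because the phases in which $P$ is a $b$-line are at least $r$ apart and $2Kr>\frac72K$. This proves the claim.

\emph{Gluing.} Shift the heights so that the lower port of $\Sigma_s$ has height $s(7K-6)M$. It then has the same height as the upper port of $\Sigma_{s-1}$. We glue the phases in order, using Theorem~\ref{thm:gluing}.

Suppose that $\Sigma_0,\dots,\Sigma_{s-1}$ have been glued into a sphere $\Sigma$. The upper port of $\Sigma_{s-1}$ is still a port of $\Sigma$. Every part lies in consecutive phases, so the vertices common to $\Sigma$ and $\Sigma_s$ are those of the parts common to $\Sigma_{s-1}$ and $\Sigma_s$. There is at least one such part. Every cross edge of $\Sigma$ comes from an earlier phase, by Theorem~\ref{thm:gluing}(3), so by the claim it is not in $\Sigma_s$. Hence $\Sigma\cap\Sigma_s$ is exactly the union of the common parts, and the theorem applies.

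The final sphere has facets of heights $0$ and $S(7K-6)M=r^3(7r-6)M$, which gives the bound on the diameter.

\emph{Counting vertices.} The number of short parts is at most
\[
3(2KS+J)+2I\ \le\ 6KS+7J\ =\ 6r^4+84r^3,
\]
and each has fewer than $M$ vertices. The long parts have at most
\[
\frac ST\cdot16r\cdot7KM=112r^3M
\]
vertices in total. By Proposition~\ref{prop:phase}(2) and Theorem~\ref{thm:gluing}(2), the number of auxiliary vertices is bounded in terms of $r$ alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r$. For large $n$, apply Theorem~\ref{thm:precise} with the largest $M$ such that $r^3(6r+196)M+c_r\le n$. By Proposition~\ref{prop:monotone},
\[
\liminf_{n\to\infty}\frac{\Hs(n,5)}n\ \ge\ \frac{7r-6}{6r+196}.
\]
The right-hand side exceeds $1$ for $r\ge203$ and tends to $7/6$.
\end{proof}

\begin{remark}
The natural remaining question is whether non-Hirsch $3$-spheres exist, and our method does not answer it. One dimension lower the tube would have to be replaced by a second polygon. The count $2/3+1/2$ would become $1/2+1/2$, which is exactly the Hirsch bound. The engine also uses its three-dimensional slices in an essential way.

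We have no reason to believe that the surgeries in Theorem~\ref{thm:gluing} preserve polytopality. So nothing is claimed here about the Hirsch bound for $5$-polytopes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM}
B.~Benedetti and G.~Menara, \emph{Diameter bounds for complexes that are close to flag or close to normal}, arXiv:2611.08071 (2026).

\bibitem{CW}
Y.~Chen and A.~Wiebe, \emph{Non-realizability of 4091 topological prismatoids}, arXiv:2611.38348 (2026).

\bibitem{CS}
F.~Criado and F.~Santos, \emph{Topological prismatoids and small simplicial spheres of large diameter}, Exp. Math. \textbf{31} (2022); arXiv:1807.03030.

\bibitem{Drums}
A.~Davies et al., \emph{Drums of high width}, preprint (2025).

\bibitem{EHRR}
F.~Eisenbrand, N.~H\"ahnle, A.~Razborov and T.~Rothvo\ss, \emph{Diameter of polyhedra: limits of abstraction}, Math. Oper. Res. \textbf{35} (2010), 786--794.

\bibitem{Klee}
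V.~Klee, \emph{Paths on polyhedra. II}, Pacific J. Math. \textbf{17} (1966), 249--262.

\bibitem{Larman}
D.~G.~Larman, \emph{Paths on polytopes}, Proc. London Math. Soc. (3) \textbf{20} (1970), 161--178.

\bibitem{MW}
P.~Mani and D.~W.~Walkup, \emph{A 3-sphere counterexample to the $W_v$-path conjecture}, Math. Oper. Res. \textbf{5} (1980), 595--598.

\bibitem{MSW}
B.~Matschke, F.~Santos and C.~Weibel, \emph{The width of five-dimensional prismatoids}, Proc. London Math. Soc. (3) \textbf{110} (2015), 647--672.

\bibitem{RS}
C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{San12}
F.~Santos, \emph{A counterexample to the Hirsch conjecture}, Ann. of Math. (2) \textbf{176} (2012), 383--412.

\bibitem{San13}
F.~Santos, \emph{Recent progress on the combinatorial diameter of polytopes and simplicial complexes}, TOP \textbf{21} (2013), 426--460.

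\bibitem{Hopper}
G.~Swirszcz, A.~Z.~Wagner, G.~Williamson et al., \emph{Advancing geometry with AI: multi-agent generation of polytopes}, arXiv:2502.05199 (2025).

\end{thebibliography}

\end{document}
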